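\documentclass[11pt]{amsart}
\usepackage{amssymb,a4wide}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\LL}{\mathcal L}
\newcommand{\OO}{\mathcal O}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\IN}{\mathbb N}
\newcommand{\IR}{\mathbb R}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}

\title{Good covers need no triangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An open cover is called \emph{good} if all nonempty finite intersections of its members are contractible. Smooth manifolds and triangulated spaces have good covers, and it has been asked whether topological manifolds have them too. We answer this question in all dimensions $n\ne4$: every topological $n$-manifold, triangulable or not, has a base of the topology whose nonempty finite intersections are all homeomorphic to $\IR^n$. We also prove that every CW complex has a base whose nonempty finite intersections are contractible. Both bases are binary, and they yield arbitrarily fine locally finite good covers with flag nerves. The proof adapts a construction from the theory of supercompact spaces, due to D\c ebski and to Banakh, Koszto\l owicz and Turek. The case of closed non-smoothable $4$-manifolds remains open.
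\end{abstract}
\maketitle

\section{Introduction}

By a classical theorem of Weil \cite{Weil} (see also \cite[Theorem 5.1]{BT}), every smooth manifold has an open cover whose nonempty finite intersections are contractible. Such covers compute \v Cech cohomology, and their nerves have the homotopy type of the manifold. There are two standard ways to produce them: one takes either small convex balls of a Riemannian metric, or the open stars of the vertices of a triangulation. Neither is available for a general topological manifold. Indeed, by a theorem of Manolescu \cite{Man}, in every dimension $n\ge5$ there are closed manifolds that are homeomorphic to no simplicial complex.

Let us fix the terminology. A family $\U$ of open subsets of a topological space is called
\begin{itemize}
\item \emph{good} if the intersection of any nonempty finite subfamily of $\U$ is empty or contractible;
\item \emph{Euclidean} if every such intersection is empty or homeomorphic to a Euclidean space.
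\end{itemize}
A family of sets is called
\begin{itemize}
\item \emph{linked} if any two of its members, distinct or not, have a common point;
\item \emph{binary} if each of its nonempty finite linked subfamilies has a common point.
\end{itemize}
So a cover is binary exactly when its nerve is a flag complex. All manifolds are Hausdorff and second countable, and in this Introduction they have no boundary.

The question whether every topological manifold has a Euclidean cover, or at least a good one, was asked on MathOverflow \cite{MO}. To our knowledge, it has not been answered in any dimension $n\ge4$. The closest result that we know for general topological manifolds is due to Osborne and Stern \cite{OS}: if an $n$-manifold is $k$-connected, $q=\min\{k,n-3\}$ and $p(q+1)>n$, then it can be covered by $p$ open cells whose intersections are $(q-1)$-connected. For infinite-dimensional manifolds the analogous question was raised by Eells in 1969 and answered for large classes of model spaces by Henderson and West, see \cite{West}.

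Our principal result answers the question, in its stronger form, in every dimension except four. It gives a single family that works at all scales.

\begin{theorem}\label{t:manifold}
Every topological manifold of dimension $n\ne4$ has a binary Euclidean base $\B$ of the topology. Moreover, each open cover of the manifold is refined by a locally finite cover consisting of members of $\B$. The same is true for smoothable $4$-manifolds.
\end{theorem}

\begin{corollary}\label{c:cover}
Every closed topological manifold of dimension $n\ne4$ has arbitrarily fine finite open covers that have flag nerves and whose nonempty intersections are all homeomorphic to $\IR^n$.
\end{corollary}

A base gives more than a cover does. For example, it yields the \emph{good $k$-covers} used in manifold calculus, which were constructed for smooth manifolds by Boavida de Brito and Weiss \cite[Proposition 2.10]{BW}.

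\begin{corollary}\label{c:k}
For every $k\ge1$, each topological manifold of dimension $n\ne4$ has an open cover such that any $k$ points lie in one of its members, and each nonempty finite intersection of its members is a disjoint union of at most $k$ open copies of $\IR^n$.
\end{corollary}

Next, we turn to CW complexes. Their attaching maps are arbitrary, so they need not be triangulable either. We know no published proof that they have good covers, even in the finite case. For instance, Karoubi and Weibel \cite[\S2]{KW} obtain a good cover of a finite CW complex only after replacing it by a homotopy equivalent polyhedron. The following theorem shows that no replacement is needed.

\begin{theorem}\label{t:CW}
Every CW complex has a binary good base of the topology, and each of its open covers is refined by a locally finite binary good cover.
\end{theorem}

Both theorems come from one construction. Let $I=[0,1]$. By a \emph{handle} we understand a pair $(P,A)=(I^p\times I^q,\ \partial I^p\times I^q)$ with $p,q\ge0$, where $\partial I^0=\emptyset$. We call a Hausdorff space $X$ a \emph{handle complex} if it is the union of closed subspaces $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$ such that
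\begin{itemize}
\item a set is open in $X$ if and only if its trace on each $X_k$ is open in $X_k$;
\item each $X_k$ is obtained from $X_{k-1}$ by attaching a (possibly empty) family of handles $(P_e,A_e)$, $e\in E_k$, of any dimensions, along arbitrary continuous maps $\varphi_e:A_e\to X_{k-1}$.
\end{itemize}

\begin{theorem}\label{t:main}
Every handle complex $X$ has a binary good base $\B$ such that each open cover of $X$ is refined by a locally finite cover consisting of members of $\B$.
\end{theorem}

A CW complex, filtered by its skeleta, is a handle complex whose handles have $q=0$. So Theorem~\ref{t:CW} is a special case of Theorem~\ref{t:main}.

The scheme of the proof is taken from Banakh, Koszto\l owicz and Turek \cite{BKT}, who developed an idea of D\c ebski \cite{Deb} to construct binary closed $k$-networks in collectionwise normal $\aleph$-spaces. They build their family in stages. At each stage the sets constructed so far are realized as subcomplexes of a simplicial complex, and stars of the second barycentric subdivision are added. The intersection of a linked subfamily is then controlled by its youngest members.

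The realization in \cite{BKT} is a continuous map onto a complex, and the stars are pulled back along this map. That gives no control over the topology of the intersections, so we change both ingredients. First, we thicken the stars so that their intersections become balls of full dimension. Second, we realize the old sets inside the next handle itself, prolonging each of them by the region under the graph of a function. These functions are piecewise linear wherever they are positive. Whatever is wild in the attaching map stays at height zero, which is already covered and is never touched by the new sets. This is why no compatibility between the PL structures of different handles is required.

The two ingredients are prepared in Sections~\ref{s:stars} and \ref{s:real}, and the first of them is iterated in Section~\ref{s:key}. Theorem~\ref{t:main} will be proved in Section~\ref{s:main}, Theorem~\ref{t:manifold} in Section~\ref{s:manifold}, and Corollary~\ref{c:k} in Section~\ref{s:k}. The only deep result we use is the existence of topological handle decompositions, due to Kirby and Siebenmann \cite{KS} and Quinn \cite{Quinn}.

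Noncompact connected $4$-manifolds are smoothable \cite{Quinn}, so the only connected manifolds left out by Theorem~\ref{t:manifold} are the closed non-smoothable $4$-manifolds. They have no handle decompositions, and we do not settle the question for them.

\begin{problem}
Does every closed topological $4$-manifold have a good cover? Does it have a Euclidean cover?
\end{problem}

\section{Thick stars in barycentric subdivisions}\label{s:stars}

For the basic notions of PL topology we refer to \cite{Hud} and \cite{RS}. Polyhedra are locally compact and second countable, but not necessarily compact. Triangulations are locally finite and compatible with the PL structure. From now on manifolds are allowed to have boundary. For a manifold $N$ we write $N^\circ=N\setminus\partial N$, while $\Int_QS$ denotes the topological interior of a subset $S$ of a space $Q$. We put $\w=\{0,1,2,\dots\}$ and $\IN=\w\setminus\{0\}$.

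We begin with a standard fact.

\begin{lemma}\label{l:triang}
Let $\F$ be a locally finite family of closed subpolyhedra of a polyhedron $Q$, endowed with a compatible metric. For every $\e>0$ there is a triangulation of $Q$ by simplexes of diameter $<\e$ in which each $F\in\F$ is a subcomplex.
\end{lemma}

\begin{proof}
Add to $\F$ a locally finite cover of $Q$ by compact subpolyhedra of diameter $<\e$. This takes care of the diameters. Now start with any triangulation $K_0$ of $Q$. For a simplex $s$ of $K_0$, only finitely many of the sets $F\cap s$ are nonempty, and each is a finite union of convex polytopes. Choose finitely many affine functions on $s$ such that each of these polytopes is cut out of $s$ by the nonnegativity of some of them. Extend each function to $Q$ so that it is affine on the simplexes of $K_0$ and vanishes at the vertices outside $s$.

Do this for every $s$. On any simplex of $K_0$ only finitely many of the extensions are nonzero. So, cutting the simplexes of $K_0$ according to the signs of all these functions, we obtain a locally finite complex of convex cells in which each $F\in\F$ is a subcomplex. Its barycentric subdivision is the required triangulation.
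\end{proof}

Let $K$ be a triangulation of a PL $n$-manifold $Q$, and let $K'$ be its barycentric subdivision. The vertices of $K'$ are the barycenters $b_\sigma$ of the simplexes $\sigma$ of $K$, and a finite set of barycenters spans a simplex of $K'$ if and only if the corresponding simplexes form a chain. Let $t_\sigma:Q\to[0,1]$ be the barycentric coordinate of the vertex $b_\sigma$ in $K'$. Put $\theta=\frac1{n+2}$ and define the \emph{thick star} of $\sigma$ by
$$G_\sigma=\{x\in Q:t_\sigma(x)\ge\theta\}.$$
It is a compact subpolyhedron of $Q$. The star used in \cite{BKT} is the set where $t_\sigma$ is the largest coordinate, and $G_\sigma$ is a neighborhood of it. Sets defined by a lower bound on one barycentric coordinate also appear in the proof of \cite[Theorem 2.5]{KW}.

The next lemma is the counterpart of Lemmas 3 and 6 of \cite{BKT}.

\begin{lemma}\label{l:chain}
Let $\sigma,\tau$ be simplexes of $K$ and $L$ be a subcomplex of $K$.
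\begin{enumerate}
\item If $G_\sigma\cap G_\tau\ne\emptyset$, then one of $\sigma,\tau$ is a face of the other.
\item If $G_\sigma\cap|L|\ne\emptyset$, then $\sigma\in L$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in G_\sigma$, then $b_\sigma$ is a vertex of the smallest simplex of $K'$ containing $x$. If also $x\in G_\tau$, then $b_\tau$ is a vertex of the same simplex, which gives (1). If $x\in|L|$, then this simplex belongs to the barycentric subdivision $L'$ of $L$, which gives (2).
\end{proof}

\begin{lemma}\label{l:ball}
Let $L$ be a subcomplex of $K$ such that $|L|$ is a PL $n$-manifold. For any chain $\sigma_1\subsetneq\dots\subsetneq\sigma_r$ of simplexes of $L$, where $r\ge1$, the set $D=|L|\cap\bigcap_{i=1}^rG_{\sigma_i}$ is a PL $n$-ball.
\end{lemma}

\begin{proof}
Let $s$ be the simplex of $L'$ with the vertices $b_{\sigma_1},\dots,b_{\sigma_r}$, and let $S$ be the union of all simplexes of $L'$ containing $s$. Being the closed star of a simplex in a triangulated PL $n$-manifold, $S$ is a PL $n$-ball. Since $r\le n+1$, we have $r\theta<1$. So the formula
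$$h(x)=(1-r\theta)\,x+\theta\sum_{i=1}^rb_{\sigma_i},$$
read in the barycentric coordinates of $K'$, defines an injective PL map $h:S\to S$. It maps each simplex $\rho\supset s$ of $L'$ onto the set $\{x\in\rho:t_{\sigma_i}(x)\ge\theta\mbox{ for all }i\}=\rho\cap D$. At each point of $D$ all the coordinates $t_{\sigma_i}$ are positive, so $D\subset S$. Hence $h$ is a PL homeomorphism of $S$ onto $D$.
\end{proof}

\begin{lemma}\label{l:int}
If $D$ is a PL $n$-ball in a PL $n$-manifold $Q$, then $V=\Int_QD$ is a contractible $n$-manifold, and $V^\circ$ is homeomorphic to $\IR^n$.
\end{lemma}

\begin{proof}
The set $V$ is open in $D$ and contains $D^\circ$ by the Invariance of Domain. Hence $V^\circ=D^\circ$. If we identify $D$ with a round ball, then $V$ becomes convex.
\end{proof}

A family $\F$ of closed subpolyhedra of a PL $n$-manifold $Q$ will be called \emph{thick} if it is locally finite and the intersection of any nonempty finite subfamily of $\F$ is empty or a PL $n$-manifold. We say that a family $\G$ of subsets of $Q$ is \emph{adapted} to $\F$ if the following condition holds:
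\begin{itemize}
\item[$(*)$] if $\A\subset\G$ is a nonempty finite linked family, $\E\subset\F$ is finite, and each member of $\E$ meets each member of $\A$, then $\bigcap(\A\cup\E)$ is a PL $n$-ball.
\end{itemize}
Observe that $\E$ is not required to be linked. Taking $\E=\emptyset$, we see that the nonempty members of $\G$ are PL $n$-balls.

\begin{proposition}\label{p:stars}
Let $\F$ be a thick family in a PL $n$-manifold $Q$, endowed with a compatible metric. For every $\e>0$ there is a locally finite family $\G$ of PL $n$-balls of diameter $<\e$ in $Q$ such that
\begin{enumerate}
\item the sets $\Int_QG$, $G\in\G$, cover $Q$;
\item $\G$ is adapted to $\F$;
\item the family $\F\cup\G$ is thick.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{l:triang}, there is a triangulation $K$ of $Q$ by simplexes of diameter $<\e/3$ in which all members of $\F$ are subcomplexes. Let $\G=\{G_\sigma:\sigma\in K\}$. The set $G_\sigma$ lies in the union of the simplexes of $K$ containing $\sigma$. So $\G$ is locally finite and its members have diameter $<\e$. They are PL $n$-balls by Lemma~\ref{l:ball}.

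A point $x\in Q$ has at most $n+1$ nonzero coordinates $t_\sigma(x)$. One of them is at least $\frac1{n+1}>\theta$, and then $x\in\Int_QG_\sigma$. This proves (1).

Let $\A$ and $\E$ be as in $(*)$. By Lemma~\ref{l:chain}(1), we can write $\A=\{G_{\sigma_1},\dots,G_{\sigma_r}\}$ for a chain $\sigma_1\subsetneq\dots\subsetneq\sigma_r$. Let $L$ be the subcomplex of $K$ with $|L|=\bigcap\E$, where $L=K$ if $\E=\emptyset$. By Lemma~\ref{l:chain}(2), all the $\sigma_i$ belong to $L$. So $|L|$ is not empty, and it is a PL $n$-manifold by the thickness of $\F$. Now Lemma~\ref{l:ball} gives (2).

Finally, a finite subfamily of $\F\cup\G$ with a common point either is contained in $\F$ or has the form $\A\cup\E$ as in $(*)$. This proves (3).
\end{proof}

\section{Polyhedral realizations of open sets}\label{s:real}

In this section $(P,A)=(I^p\times I^q,\partial I^p\times I^q)$ is a handle of dimension $n=p+q$, and $Q=P\setminus A$. Thus $Q$ is a PL $n$-manifold, and $A$ is empty or a compact PL $(n-1)$-manifold. Multiplying a PL collar of $\partial I^p$ in $I^p$ by $I^q$, we obtain a PL collar of $A$ in $P$. We fix it and identify it with $A\times[0,1]$, so that $A=A\times\{0\}$ and $A\times[0,1)$ is open in $P$.

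A continuous function $f:A\to[0,1)$ is called a \emph{height function} of an open set $T\subset A$ if $T=\{a\in A:f(a)>0\}$ and the restriction $f{\restriction}T$ is PL. We stress that $T$ is an arbitrary open set, and that $f$ need not be PL on the whole of $A$. For a height function $f$ consider the subsets
$$\Gamma(f)=\{(a,t):0<t<f(a)\}\quad\mbox{and}\quad\Gamma[f]=\{(a,t):0<t\le f(a)\}$$
of $Q$. If $f_1,\dots,f_r$ are height functions of $T_1,\dots,T_r$, then $g=\min_if_i$ is a height function of $\bigcap_iT_i$, and
\begin{equation}\label{e:min}
\Gamma(g)=\bigcap_{i=1}^r\Gamma(f_i),\qquad\Gamma[g]=\bigcap_{i=1}^r\Gamma[f_i].
\end{equation}

\begin{lemma}\label{l:height}
For every $\e\in(0,1)$, each open set $T\subset A$ has a height function $f\le\e$.
\end{lemma}

\begin{proof}
If $T=\emptyset$ or $T=A$, take a constant function. Otherwise fix a triangulation of the polyhedron $T$. For each vertex $v$, whose closed star $\mathrm{St}(v)$ is a compact subset of $T$, put
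$$f(v)=\min\{\e,\ \dist(\mathrm{St}(v),A\setminus T)\}>0,$$
and extend $f$ affinely over the simplexes. If a point $a$ belongs to a simplex, then it belongs to the closed star of each vertex of this simplex. Hence $0<f(a)\le\min\{\e,\dist(a,A\setminus T)\}$ for all $a\in T$. So the extension of $f$ by zero is continuous on $A$.
\end{proof}

\begin{lemma}\label{l:graph}
Let $f$ be a height function of an open set $T\subset A$. Then $\Gamma[f]$ is a closed subpolyhedron of $Q$ with $\Int_Q\Gamma[f]=\Gamma(f)$. If $T\ne\emptyset$, then $\Gamma[f]$ is a PL $n$-manifold.
\end{lemma}

\begin{proof}
The set $\Gamma[f]$ is the trace on $Q$ of the compact set $\{(a,t):0\le t\le f(a)\}$, so it is closed in $Q$. It lies in the open subset $T\times(0,1)$ of $Q$, where it is defined by the PL inequality $t\le f(a)$. Therefore it is a subpolyhedron, and its interior is $\Gamma(f)$. The map $(a,t)\mapsto(a,t-f(a))$ is a PL homeomorphism of $\Gamma[f]$ onto an open subset of the PL $n$-manifold $T\times(-\infty,0]$.
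\end{proof}

The following proposition plays the role of the simplicial realization in \cite[Proposition 2]{BKT}. Unlike the latter, it deals with infinitely many scales at once.

\begin{proposition}\label{p:real}
Let $\T$ be a countable family of open subsets of $A$. For all $T\in\T$ and $m\in\IN$ one can choose height functions $f_{T,m}\le\frac1m$ of $T$ so that the family $\{\Gamma[f_{T,m}]:T\in\T,\ m\in\IN\}$ is thick in $Q$.
\end{proposition}

\begin{proof}
Fix an injective function $\nu:\T\times\IN\to\IN$. Using Lemma~\ref{l:height}, choose a height function $f_{T,m}\le1/(m+\nu(T,m))$ of $T$. A compact subset of $Q$ misses $A\times[0,\delta]$ for some $\delta>0$, so it meets $\Gamma[f_{T,m}]$ for only finitely many pairs $(T,m)$. Thus the family is locally finite in $Q$. The other requirements follow from (\ref{e:min}) and Lemma~\ref{l:graph}.
\end{proof}

\section{A Key Lemma}\label{s:key}

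\begin{lemma}\label{l:key}
For every thick family $\F$ in a PL $n$-manifold $Q$ there is a countable family $\G$ of PL $n$-balls in $Q$ such that
\begin{enumerate}
\item for any open set $O\subset Q$ and $x\in O$ there is $G\in\G$ with $x\in\Int_QG\subset G\subset O$;
\item $\G$ is adapted to $\F$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a compatible metric on $Q$ and put $\F_0=\F$. Given a thick family $\F_i$, apply Proposition~\ref{p:stars} to $\F_i$ and $\e=2^{-i}$. This gives a family $\G_i$ adapted to $\F_i$, and the family $\F_{i+1}=\F_i\cup\G_i$ is thick again. Each $\G_i$ is countable, being locally finite. The union $\G=\bigcup_{i\in\w}\G_i$ clearly satisfies (1).

To prove (2), let $\A\subset\G$ and $\E\subset\F$ be as in $(*)$. Take the smallest $i$ with $\A\subset\bigcup_{j\le i}\G_j$, and put
$$\A'=\A\cap\G_i\quad\mbox{and}\quad\E'=\E\cup(\A\setminus\G_i)\subset\F_i.$$
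The family $\A'$ is nonempty and linked, and each member of $\E'$ meets each member of $\A'$. Since $\G_i$ is adapted to $\F_i$, the set $\bigcap(\A\cup\E)=\bigcap(\A'\cup\E')$ is a PL $n$-ball.
\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:main}

Let $X=\bigcup_{k\in\w}X_k$ be a handle complex. We assume that the index sets $E_k$ are pairwise disjoint. For $e\in E_k$ let $\chi_e:P_e\to X_k$ be the characteristic map, which extends $\varphi_e$. We identify $Q_e=P_e\setminus A_e$ with its image under $\chi_e$, which is open in $X_k$, and we use the notation of Section~\ref{s:real} in each handle. The space $X$ is the disjoint union of the sets $Q_e$. A set $S\subset X$ is open (closed) if and only if $\chi_e^{-1}(S)$ is open (closed) in $P_e$ for every $e$.

As in a CW complex (cf.\ \cite[Proposition A.1]{Hat}), each compact subset of $X$ meets only finitely many of the sets $Q_e$. Indeed, by induction on $k$, a set with at most one point in each $Q_e$ has closed trace on every $X_k$. So such a set is closed, together with all its subsets, and has finite intersection with each compact set. Consequently, the recursive formula
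$$C(e)=\{e\}\cup\bigcup\{C(d):Q_d\cap\varphi_e(A_e)\ne\emptyset\}$$
defines a finite set of indices $C(e)$.
\smallskip

By induction on $k$ we shall construct families $\B_k$ of open subsets of $X_k$ with the property
\begin{itemize}
\item[$(*_k)$] for every compact set $Z\subset X_k$ the family $\{U\cap Z:U\in\B_k\}$ is countable.
\end{itemize}
Put $\B_{-1}=\emptyset$ and assume that $\B_{k-1}$ has been constructed. For each $e\in E_k$ the family $\T_e=\{\varphi_e^{-1}(U):U\in\B_{k-1}\}$ is countable by $(*_{k-1})$. Proposition~\ref{p:real} provides height functions $f^e_{T,m}\le\frac1m$, where $T\in\T_e$ and $m\in\IN$, such that the family
$$\F_e=\{\Gamma[f^e_{T,m}]:T\in\T_e,\ m\in\IN\}$$
is thick in $Q_e$. Let $\G_e$ be the countable family of balls given by Lemma~\ref{l:key} for $\F_e$. For a set $U\in\B_{k-1}$ and a function $\mu:E_k\to\IN$ define the \emph{prolongation}
$$U[\mu]=U\cup\bigcup_{e\in E_k}\Gamma\big(f^e_{\varphi_e^{-1}(U),\,\mu(e)}\big)\subset X_k.$$
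Its trace on $X_{k-1}$ is $U$. Its preimage in $P_e$ is the open set $\{(a,t):0\le t<f(a)\}$, where $f$ is the height function used for $e$. So $U[\mu]$ is open in $X_k$. Put
$$\B_k=\{U[\mu]:U\in\B_{k-1},\ \mu\in\IN^{E_k}\}\cup\{\Int_{Q_e}G:e\in E_k,\ G\in\G_e\}.$$

To check $(*_k)$, take a compact set $Z\subset X_k$ and consider the finite set $E=\{e\in E_k:Z\cap Q_e\ne\emptyset\}$. The trace $U[\mu]\cap Z$ is determined by $\mu{\restriction}E$ and by the trace of $U$ on the compact set $(Z\cap X_{k-1})\cup\bigcup_{e\in E}\varphi_e(A_e)$. So there are only countably many such traces. The remaining members of $\B_k$ that meet $Z$ come from the countable family $\bigcup_{e\in E}\G_e$. This completes the inductive step.
\smallskip

Let $e\in E_k$ and $G\in\G_e$. We say that a set $U\subset X$ is \emph{born from $G$} (and also \emph{in $e$}, and \emph{at level $k$}) if $U\cap X_k=\Int_{Q_e}G$ and for every $j>k$ the set $U\cap X_j$ is a prolongation of $U\cap X_{j-1}$. Such a set is open in $X$. Let $\B$ be the family of all sets born in this way. We verify the required properties of $\B$ in a series of claims.

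\begin{claim}\label{cl:small}
Let $G\in\G_e$ and let $O\supset G$ be an open subset of $X$. Then there are a set $U\in\B$ born from $G$ and a closed set $U^*\subset X$ such that $U\subset U^*\subset O$, and $U^*$ meets $Q_d$ only if $e\in C(d)$.
\end{claim}

\begin{proof}
Let $e\in E_k$. We follow the usual construction of small neighborhoods in CW complexes \cite[Appendix]{Hat}. Put $U_k=\Int_{Q_e}G$ and $U^*_k=G$. Assume that $j>k$ and that we have a set $U_{j-1}\in\B_{j-1}$ and a closed set $U^*_{j-1}\subset X_{j-1}$ with $U_{j-1}\subset U^*_{j-1}\subset O$. For each $d\in E_j$ the compact set $\varphi_d^{-1}(U^*_{j-1})$ lies in the open set $\chi_d^{-1}(O)$. So there is $\mu(d)\in\IN$ such that the compact set
$$R_d=\varphi_d^{-1}(U^*_{j-1})\times[0,1/\mu(d)]$$
lies in $\chi_d^{-1}(O)$ as well. Put $U_j=U_{j-1}[\mu]$ and $U^*_j=U^*_{j-1}\cup\bigcup_{d\in E_j}\chi_d(R_d)$. Then $U^*_j\cap X_{j-1}=U^*_{j-1}$ and $\chi_d^{-1}(U^*_j)=R_d$, so $U^*_j$ is closed. Also $U_j\subset U^*_j\subset O$.

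The unions $U=\bigcup_{j\ge k}U_j$ and $U^*=\bigcup_{j\ge k}U^*_j$ are as required. Indeed, if $U^*$ meets $Q_d$ and $d\ne e$, then $U^*$ meets $\varphi_d(A_d)$, and $e\in C(d)$ follows by induction on the level of $d$.
\end{proof}

\begin{claim}\label{cl:base}
The family $\B$ is a base of $X$, and each open cover $\OO$ of $X$ is refined by a locally finite cover $\U\subset\B$.
\end{claim}

\begin{proof}
Let $O\subset X$ be open and $x\in O\cap Q_e$. By Lemma~\ref{l:key}(1) and Claim~\ref{cl:small}, there is a set $U\in\B$ born in $e$ such that $x\in U\subset U^*\subset O$. So $\B$ is a base.

Now we choose finite families $\U_e\subset\B$ of sets born in $e$, by induction on the level of $e$. Assume that the sets chosen at the levels below $k$ cover $X_{k-1}$, and let $W$ be their union. For $e\in E_k$ the set $Q_e\setminus W=P_e\setminus\chi_e^{-1}(W)$ is compact. By the preceding paragraph, it is covered by a finite family $\U_e$ of sets $U$ born in $e$ whose closed supersets $U^*$ from Claim~\ref{cl:small} lie in members of $\OO$. The union $\U$ of all the families $\U_e$ is a cover of $X$ refining $\OO$.

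If $U\in\U_e$ and $U^*$ meets $\chi_d(P_d)$, then $e\in C(d)$. So each set $\chi_d(P_d)$ meets $U^*$ for only finitely many $U\in\U$. It follows that each point lies in only finitely many of the sets $U^*$, and that the union of any collection of these sets is closed. For $x\in X$, the complement of $\bigcup\{U^*:U\in\U,\ x\notin U^*\}$ is therefore a neighborhood of $x$ meeting only finitely many members of $\U$.
\end{proof}

\begin{claim}\label{cl:prolong}
Let $V$ be the intersection of a nonempty finite family of members of $\B$ born at levels less than $j$. Then for every $e\in E_j$ there is a height function $g_e$ of $\varphi_e^{-1}(V)$ such that $V\cap Q_e=\Gamma(g_e)$. In particular, if $V$ meets $X_j$, then $V$ meets $X_{j-1}$.
\end{claim}

\begin{proof}
For a single set this is the definition of a prolongation. The general case follows from (\ref{e:min}). If $(a,t)\in\Gamma(g_e)$, then $g_e(a)>0$ and hence $\varphi_e(a)\in V\cap X_{j-1}$.
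\end{proof}

\begin{claim}\label{cl:young}
Let $\LL\subset\B$ be a nonempty finite linked family, and let $k$ be the largest level at which its members are born. Then there are $e\in E_k$ and a PL ball $D\subset Q_e$ of dimension $\dim P_e$ such that $X_k\cap\bigcap\LL=\Int_{Q_e}D$. In particular, the family $\B$ is binary.
\end{claim}

\begin{proof}
Any two members of $\LL$ meet in some $X_j$. Applying Claim~\ref{cl:prolong} repeatedly, we see that they meet in $X_k$. Some member of $\LL$ is born in an index $e\in E_k$, and its trace on $X_k$ lies in $Q_e$. Hence all members of $\LL$ of level $k$ are born in the same $e$. Their traces on $X_k$ are the interiors of the members of a nonempty finite linked family $\A\subset\G_e$.

By Lemma~\ref{l:graph}, the traces on $Q_e$ of the remaining members of $\LL$ are the interiors of the members of a finite family $\E\subset\F_e$. Each member of $\E$ meets each member of $\A$. Since $\G_e$ is adapted to $\F_e$, the set $D=\bigcap(\A\cup\E)$ is a PL ball of dimension $\dim P_e$. Interiors commute with finite intersections, so $X_k\cap\bigcap\LL=\Int_{Q_e}D$. This set is not empty by Lemma~\ref{l:int}.
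\end{proof}

\begin{claim}\label{cl:good}
The family $\B$ is good.
\end{claim}

\begin{proof}
Let $\LL\subset\B$ be a nonempty finite family with $V=\bigcap\LL\ne\emptyset$. Then $\LL$ is linked. Let $k$ be as in Claim~\ref{cl:young} and put $V_j=V\cap X_j$. By that claim and Lemma~\ref{l:int}, the space $V_k$ is contractible.

Let $j>k$. By Claim~\ref{cl:prolong}, the preimage of $V_j$ in $P_e$, for $e\in E_j$, is the set $\{(a,t):0\le t<g_e(a)\}$. The homotopies $((a,t),s)\mapsto(a,(1-s)t)$ of these sets, together with the stationary homotopy of $V_{j-1}$, define a strong deformation retraction of $V_j$ onto $V_{j-1}$. It is continuous because the open set $V_j\subset X_j$ carries the quotient topology, and multiplication by $[0,1]$ preserves quotient maps.

Perform the deformation of $V_j$ onto $V_{j-1}$ during the time interval $[2^{k-j},2^{k-j+1}]$, keeping $V_j$ fixed before that time. The resulting homotopy $V\times[0,1]\to V$ is continuous on every $V_j\times[0,1]$. Since $V$ is open in $X$, it has the weak topology with respect to the sets $V_j$, so this homotopy is continuous. Thus $V$ deformation retracts onto $V_k$ and is contractible.
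\end{proof}

Claims~\ref{cl:base}, \ref{cl:young} and \ref{cl:good} complete the proof of Theorem~\ref{t:main}.

\section{Proof of Theorem~\ref{t:manifold}}\label{s:manifold}

Let $M$ be an $n$-manifold without boundary. A \emph{handle decomposition} of $M$ is a sequence $\emptyset=X_{-1}\subset X_0\subset X_1\subset\cdots$ of compact $n$-manifolds in $M$ such that $M=\bigcup_{k\in\w}X_k^\circ$, and each $X_k$ either equals $X_{k-1}$ or is obtained from it by attaching one $n$-dimensional handle $(P,A)$ along a topological embedding $A\to\partial X_{k-1}$. We shall use three known results.
\begin{itemize}
\item[(H)] If $n\ne4$ or $M$ is smoothable, then $M$ has a handle decomposition. This is due to Kirby and Siebenmann \cite[Essay III, Theorem 2.1]{KS} for $n\ge6$ and to Quinn \cite[Theorem 2.3.1]{Quinn} for $n=5$; see also \cite[\S9.1]{FQ}. For smoothable manifolds, which include all manifolds of dimension $n\le3$, it follows from Morse theory.
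\item[(C)] For any manifold $N$, the space obtained by gluing $\partial N\times[0,1)$ to $N$ along $\partial N=\partial N\times\{0\}$ is homeomorphic to $N^\circ$. This is a standard consequence of Brown's Collaring Theorem \cite{Br62}.
\item[(U)] The union of an increasing sequence of open sets homeomorphic to $\IR^n$ is homeomorphic to $\IR^n$. This is Brown's Monotone Union Theorem \cite{Br61}.
\end{itemize}

Assume that $n\ne4$ or $M$ is smoothable, and fix a handle decomposition given by (H). Since the open sets $X_k^\circ$ cover $M$, it turns $M$ into a handle complex. Let $\B$ be the binary base constructed in Section~\ref{s:main}. It only remains to show that $\B$ is Euclidean.

Let $\LL\subset\B$ be a nonempty finite family with $V=\bigcap\LL\ne\emptyset$, and let $k$ be the largest level at which its members are born. Each set $V_j=V\cap X_j$ is open in $X_j$, so it is a manifold with $V_j^\circ=V\cap X_j^\circ$. By Claim~\ref{cl:young} and Lemma~\ref{l:int}, the set $V_k^\circ$ is homeomorphic to $\IR^n$.

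\begin{claim}\label{cl:collar}
For every $j>k$ the sets $V_j^\circ$ and $V_{j-1}^\circ$ are homeomorphic.
\end{claim}

\begin{proof}
We may assume that $X_j\ne X_{j-1}$. Let $(P,A)$ be the handle attached at this step. Its characteristic map is an embedding, so we can regard $P$ as a subset of $X_j$ with $P\cap X_{j-1}=A\subset\partial X_{j-1}$. Then
$$X_j^\circ=X_{j-1}^\circ\cup A^\circ\cup P^\circ,$$
and a point $(a,t)$ of the collar with $0<t<1$ belongs to $P^\circ$ if and only if $a\in A^\circ$.

Let $g$ be the height function of $V\cap A$ given by Claim~\ref{cl:prolong}. The set $V_j^\circ$ is the union of its two relatively closed subsets
$$N=V_j^\circ\cap X_{j-1}=V_{j-1}^\circ\cup(V\cap A^\circ)$$
and
$$S=V_j^\circ\cap P=\{(a,t):a\in V\cap A^\circ,\ 0\le t<g(a)\}.$$
The set $N$ is open in $X_{j-1}$. So it is a manifold with $N^\circ=V_{j-1}^\circ$ and $\partial N=V\cap A^\circ=N\cap S$. The map $(a,t)\mapsto(a,t/g(a))$ is a homeomorphism of $S$ onto $\partial N\times[0,1)$ which is the identity on $\partial N$. By (C), the space $V_j^\circ=N\cup S$ is homeomorphic to $N^\circ=V_{j-1}^\circ$.
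\end{proof}

By Claim~\ref{cl:collar}, all the open sets $V_k^\circ\subset V_{k+1}^\circ\subset\cdots$ are homeomorphic to $\IR^n$. Their union is $V$, so $V$ is homeomorphic to $\IR^n$ by (U). This proves Theorem~\ref{t:manifold}. Corollary~\ref{c:cover} follows, because a locally finite family of nonempty subsets of a compact space is finite.

\section{Proof of Corollary~\ref{c:k}}\label{s:k}

We argue as in the smooth case \cite[Proposition 2.10]{BW}, with the base $\B$ from Theorem~\ref{t:manifold} in place of the convex sets. Fix a bounded compatible metric on the manifold. Consider all unions $W=U_1\cup\dots\cup U_r$ of $r\le k$ members of $\B$ such that
$$\dist(U_i,U_j)>\delta(W):=\max_{l\le r}\diam U_l\quad\mbox{for all }i\ne j.$$
The sets $U_i$ are the components of $W$. Since $\B$ is a base, any $k$ points lie in such a union.

Take finitely many such unions $W_1,\dots,W_s$, numbered so that $\delta(W_1)$ is the smallest of the numbers $\delta(W_i)$. Then each component of $W_1$ meets at most one component of each $W_i$. So its intersection with $W_1\cap\dots\cap W_s$ is either empty or a nonempty finite intersection of members of $\B$, which is homeomorphic to $\IR^n$. Hence $W_1\cap\dots\cap W_s$ is a disjoint union of at most $k$ open copies of $\IR^n$.

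\begin{thebibliography}{99}

\bibitem{BKT} T.~Banakh, Z.~Koszto\l owicz, S.~Turek, \emph{Supercompact minus compact is super}, arXiv:1906.03549.

\bibitem{BW} P.~Boavida de Brito, M.~Weiss, \emph{Manifold calculus and homotopy sheaves}, Homology Homotopy Appl. \textbf{15} (2013), 361--383; arXiv:1202.1305.

\bibitem{BT} R.~Bott, L.~W.~Tu, \emph{Differential Forms in Algebraic Topology}, Springer, 1982.

\bibitem{Br61} M.~Brown, \emph{The monotone union of open $n$-cells is an open $n$-cell}, Proc. Amer. Math. Soc. \textbf{12} (1961), 812--814.

\bibitem{Br62} M.~Brown, \emph{Locally flat imbeddings of topological manifolds}, Ann. of Math. \textbf{75} (1962), 331--341.

\bibitem{Deb} W.~D\c ebski, \emph{Another proof of the Strok--Szyma\'nski theorem on supercompactness of metric compacta}, Colloq. Math. \textbf{48} (1984), 205--207.

\bibitem{FQ} M.~H.~Freedman, F.~Quinn, \emph{Topology of $4$-Manifolds}, Princeton Univ. Press, 1990.

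\bibitem{MO} \emph{Good covers of manifolds}, question on MathOverflow.

\bibitem{Hat} A.~Hatcher, \emph{Algebraic Topology}, Cambridge Univ. Press, 2002.

\bibitem{Hud} J.~F.~P.~Hudson, \emph{Piecewise Linear Topology}, Benjamin, 1969.

\bibitem{KW} M.~Karoubi, C.~Weibel, \emph{On the covering type of a space}, Enseign. Math. \textbf{62} (2016), 457--474; arXiv:1612.00532.

\bibitem{KS} R.~C.~Kirby, L.~C.~Siebenmann, \emph{Foundational Essays on Topological Manifolds, Smoothings, and Triangulations}, Ann. of Math. Studies \textbf{88}, Princeton Univ. Press, 1977.

\bibitem{Man} C.~Manolescu, \emph{$\mathrm{Pin}(2)$-equivariant Seiberg--Witten Floer homology and the triangulation conjecture}, J. Amer. Math. Soc. \textbf{29} (2016), 147--176.

\bibitem{OS} R.~P.~Osborne, J.~L.~Stern, \emph{Covering manifolds with cells}, Pacific J. Math. \textbf{30} (1969), 201--207.

\bibitem{Quinn} F.~Quinn, \emph{Ends of maps. III: Dimensions $4$ and $5$}, J. Differential Geom. \textbf{17} (1982), 503--521.

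\bibitem{RS} C.~P.~Rourke, B.~J.~Sanderson, \emph{Introduction to Piecewise-Linear Topology}, Springer, 1972.

\bibitem{Weil} A.~Weil, \emph{Sur les th\'eor\`emes de de Rham}, Comment. Math. Helv. \textbf{26} (1952), 119--145.

\bibitem{West} J.~E.~West, \emph{Hereditary ball-covers for some Banach manifolds}, Proc. Amer. Math. Soc. \textbf{33} (1972), 132--136.

\end{thebibliography}

\end{document}
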